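# Split-sample interaction tests under covariate-adaptive randomization

Claude

*Autonomous unpublished manuscript*

## Abstract

A standard way to test for treatment effect heterogeneity is to learn a subgroup or score on one part of a trial and test its interaction with treatment on the other. Under simple randomization this is valid for any learning rule. We determine what happens under covariate-adaptive randomization. The guarantee fails, even though the same test is conservative for a prespecified subgroup. For designs that balance every stratum, we find the exact worst-case asymptotic size. With a random half split and nominal level 5%, it exceeds 67% with 11 strata and 99% with 21. Stratifying the split repairs the test for these designs but breaks it under simple randomization, and for intermediate designs both splits fail. We then give a weighted test that is valid for any design based on the strata, any split based on strata and assignments, and any bounded, nondegenerate score. Its error bound holds in finite samples and does not depend on the number of strata.

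## 1. Introduction

The subgroups that respond best to a treatment are rarely known before a trial begins, and searching for them invalidates ordinary significance tests. Sample splitting is the classical remedy (Cox, 1975). One part of the data proposes a hypothesis and the other tests it, so the search can be arbitrarily complicated.

This principle underlies the adaptive signature design (Freidlin and Simon, 2005), honest causal trees (Athey and Imbens, 2016), and generic machine learning inference on heterogeneous effects (Chernozhukov et al., 2025; Imai and Li, 2025). Its guarantees are usually derived for independent observations or for complete randomization. Many trials instead use stratified blocks, biased coins or minimization (Pocock and Simon, 1975), under which assignments in the two parts are dependent.

Existing theory suggests that such dependence is harmless. The two-sample $t$-test is conservative under common balancing designs (Shao et al., 2010; Bugni et al., 2018). Zhang and Ma (2023) proved the same for the interaction test with a prespecified categorical covariate, and obtained exact tests by post-stratification. Cross-fitting under restricted randomization has been studied by Rafi (2023) and Lu et al. (2025). There the learned function only adjusts the estimator of a fixed average effect. To our knowledge, validity when the hypothesis itself is learned has remained open.

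We answer this question in three steps. First, we derive the conditional distribution of the usual statistic for an arbitrary learning rule. Second, we compute its worst-case size and show that a simple ranking of trial sites already drives the size to one. Third, we construct a test that is valid whatever the design.

The failure has a simple cause. If a stratum is balanced overall, an excess of treated units in the training sample forces a deficit in the validation sample, and a learning rule can align itself with these deficits. A related negative correlation between folds is known in the cross-validation of classifiers (Parker et al., 2007).

Section 2 gives the framework. Section 3 treats the usual test and Section 4 the weighted test. Section 5 gives numerical values, and Section 6 discusses the scope of the results. Proofs are in the appendices.

## 2. Framework and notation

Let $W_i=(Y_i(1),Y_i(0),Z_i)$, $i=1,\dots,n$, be independent draws from a law $P$, where $Y_i(a)$ are potential outcomes and $Z_i$ are baseline covariates. The stratum $S_i=S(Z_i)$ takes $K\ge2$ values with probabilities $p(s)>0$. The assignment is $A_i\in\{0,1\}$, the target treated proportion is $\pi\in(0,1)$, and we observe $Y_i=Y_i(A_i)$. The null hypothesis of no interaction is

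$$H_0:\quad E\{Y(1)-Y(0)\mid Z\}\ \text{is constant}.$$

Let $V_i=1$ for validation units and $V_i=0$ for training units. For $f\in(0,1)$ we consider three splits.

* The *random split* draws the $V_i$ independently from Bernoulli$(f)$, independently of the trial.
* The *cell split* draws a simple random sample of a fraction $f$, rounded down, from each stratum-by-arm cell.
* The *chronological split* validates on the last $\lfloor fn\rfloor$ units.

Write $m$, $m_a$, $m(s)$ and $m_a(s)$ for the numbers of validation units in total, in arm $a$, in stratum $s$, and in both.

A *rule* maps the training data $\{(i,Y_i,A_i,Z_i):V_i=0\}$ and an independent seed to a real function $w(z)$, called the score. An indicator score defines a subgroup. Moments involving $w$ are taken over a new unit with $w$ held fixed.

Let $\alpha_a+\beta_aw$ be the population least squares fit of $Y(a)$ on $w$, with residual $e(a)$. Put

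$$\delta=\beta_1-\beta_0,\qquad u(a)=\frac{(w-Ew)\,e(a)}{\operatorname{var}(w)},\qquad \sigma^2=\frac{E\,u(1)^2}{\pi}+\frac{E\,u(0)^2}{1-\pi}.$$

Under $H_0$ we have $\delta=0$ for every score. For an indicator score, $\delta$ is the difference between the average effects inside and outside the subgroup.

Let $D^V(s)=\sum_iV_i(A_i-\pi)I(S_i=s)$ be the validation imbalance. Define $D^T(s)$ in the same way for the training sample, and let $D=D^V+D^T$. Their standardized versions are

$$\zeta_n(s)=\frac{D^V(s)}{\sqrt{nf\kappa(s)}},\qquad \zeta'_n(s)=\frac{D^T(s)}{\sqrt{n(1-f)\kappa(s)}},\qquad \zeta^\circ_n(s)=\frac{D(s)}{\sqrt{n\kappa(s)}},$$

where $\kappa(s)=\pi(1-\pi)p(s)$. Let $\Pi$ be the orthogonal projection of $\mathbb R^K$ onto the complement of the vector $(\sqrt{p(s)})_s$. A superscript $(n)$ collects a variable over all units.

**Assumption 1.** There are constants $c,C>0$, not depending on $n$, such that $|Y(a)|\le C$, $|w|\le C$, $\operatorname{var}(w)\ge c$ and $\sigma^2\ge c$ almost surely.

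**Assumption 2.** $(A^{(n)},V^{(n)})$ is conditionally independent of $W^{(n)}$ given $S^{(n)}$.

**Assumption 3.** $m/n\to f$ in probability, $m(s)/m-p(s)=O_P(n^{-1/2})$ for all $s$, and $\zeta_n=O_P(1)$.

**Assumption 4.** $\zeta_n^\circ$ converges in distribution to $N(0,\Lambda)$ for some matrix $\Lambda$.

Assumption 1 places no limit on the complexity of the rule. Assumption 2 covers all three splits and every design that uses only the strata. For the random and cell splits, Assumption 3 holds whenever $\zeta_n^\circ=O_P(1)$.

Simple randomization has $\Lambda=I$. Stratified permuted blocks have $\Lambda=0$, which is called *strong balance*. The stratified version of Wei's adaptive biased coin, with $\pi=1/2$ and a linear allocation function, has $\Lambda=I/3$ (Bugni et al., 2018).

Finally, let $\mathcal F_n$ be generated by $S^{(n)},A^{(n)},V^{(n)}$, the training data and the seed. Let $N$ denote a standard normal variable independent of everything else, and let $z$ be its upper $\alpha/2$ quantile.

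## 3. The usual split-sample test

### 3.1. Conditional distribution

The usual test regresses $Y$ on $(1,A,w,Aw)$ in the validation sample. The coefficient of $Aw$ is $\hat\beta_1-\hat\beta_0$, the difference between the slopes in the two arms. For a unit in arm $a$, let

$$\hat u_i=(w_i-\bar w_a)\hat e_i/\hat v_a,$$

where $\hat e_i$ is the residual, and $\bar w_a$ and $\hat v_a$ are the mean and variance of the score in that arm. The heteroscedasticity-robust statistic is

$$T_n=(\hat\beta_1-\hat\beta_0)\Big/\Big(\sum_{a}m_a^{-2}\sum_{i:V_i=1,A_i=a}\hat u_i^2\Big)^{1/2},$$

and the test rejects when $|T_n|>z$.

Under $H_0$, the function $b(s)=E\{u(a)\mid S=s\}$ does not depend on $a$. Define

$$\gamma_n(s)=\frac{b(s)\sqrt{p(s)}}{\sigma\sqrt{\pi(1-\pi)}}.$$

The vector $\gamma_n$ is determined by the score, and it satisfies $\Pi\gamma_n=\gamma_n$ and $|\gamma_n|\le1$.

**Theorem 1.** *Under $H_0$ and Assumptions 1–3, for every bounded $\varphi$ with three bounded derivatives,*

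$$E\{\varphi(T_n)\mid\mathcal F_n\}-E\Big\{\varphi\Big(\langle\gamma_n,\zeta_n\rangle+\sqrt{1-|\gamma_n|^2}\,N\Big)\,\Big|\,\mathcal F_n\Big\}\to0$$

*in probability.*

For a prespecified score $\gamma_n$ is fixed, so a design that reduces the variance of $\zeta_n$ makes the test conservative. For a learned score, $\gamma_n$ can point along $\zeta_n$.

### 3.2. Worst-case size

Fix the stratum probabilities, the design and the split. Define the *worst-case size*

$$\mathfrak S=\sup\ \limsup_{n\to\infty}\ \operatorname{pr}(|T_n|>z),$$

where the supremum is over null distributions and rules satisfying Assumption 1. Let

$$\psi(x)=\sup_{0\le r<1}\operatorname{pr}\big(|rx+\sqrt{1-r^2}\,N|>z\big),\qquad \Psi(d,v)=E\,\psi\Big(\sqrt{v\chi_d^2}\Big).$$

Since $\psi\ge\alpha$, and $\psi(x)=1$ for $x>z$,

$$\Psi(d,v)\ge\alpha+(1-\alpha)\operatorname{pr}(v\chi^2_d>z^2)>\alpha\qquad(d\ge1,\ v>0).\tag{1}$$

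**Theorem 2.** *Suppose that Assumption 2 holds.*

*(i) Under strong balance and the random split, $\mathfrak S=\Psi(K-1,1-f)$.*

*(ii) Under simple randomization and the cell split, $\mathfrak S=\Psi(K-1,f)$.*

*(iii) Under simple randomization and the random split, or under strong balance and the cell split, $\mathfrak S=\alpha$.*

*(iv) Suppose that $\zeta_n^\circ=O_P(1)$ and $\Pi_0\zeta_n^\circ=o_P(1)$, where $\Pi_0$ projects onto a $d$-dimensional subspace of the range of $\Pi$. Then under the random split, $\mathfrak S\ge\Psi(d,1-f)$.*

Part (iv) applies to any design that keeps the marginal imbalances $O_P(1)$ and the stratum imbalances $O_P(\sqrt n)$. Hu and Zhang (2020) established these orders for minimization with squared imbalances. If the factors have $L_1,L_2,\dots$ levels, then $d=\sum_j(L_j-1)$.

**Remark 1.** The same lower bounds hold if indicators of all stratum-by-arm cells are added to the regression. Adjusting for strata in this way does not repair the test.

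Part (iii) might suggest choosing whichever split matches the design. For designs between the two extremes, neither does.

**Theorem 3.** *Suppose that Assumptions 2 and 4 hold. Under the random split, $\mathfrak S>\alpha$ unless $\Pi\Lambda=\Pi$. Under the cell split, $\mathfrak S>\alpha$ unless $\Pi\Lambda=0$.*

In particular, both splits fail for Wei's design.

### 3.3. Failure of a simple subgroup rule

The failure does not require an adversarial rule. Consider an even number $J$ of sites and a risk factor $R\in\{-1,1\}$, giving $2J$ equally likely strata. Let $\pi=f=1/2$ and

$$Y(1)=Y(0)=\rho R+\sqrt{1-\rho^2}\,\epsilon,\qquad0<\rho<1,$$

where $\epsilon$ is an independent random sign. The treatment has no effect on anyone. The rule ranks the sites by their training difference in means and takes the better half as the subgroup.

**Theorem 4.** *Let $G_1,\dots,G_J$ be independent standard normal variables with median $\tilde G$, and let $\lambda=(\rho^2/2)(1-\rho^2/2)^{-1/2}$. As $n\to\infty$,*

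$$T_n\ \xrightarrow{d}\ \mp\frac{\lambda}{\sqrt J}\sum_{j=1}^J|G_j-\tilde G|+\sqrt{1-\rho^2/2-\lambda^2}\;N.$$

*The sign is negative under strong balance and the random split, and positive under simple randomization and the cell split. In both cases the limiting rejection probability tends to one as $J\to\infty$.*

In the first case, the selected sites appear significantly worse on validation. In the second, a spurious finding appears to replicate.

## 4. The weighted split-sample test

### 4.1. Validity under arbitrary designs

Theorem 1 locates the problem in the different stratum compositions of the two validation arms. We remove this difference by post-stratification (Miratrix et al., 2013; Bugni et al., 2019).

Let $\hat p(s)=m(s)/m$, and give each validation unit in cell $(a,s)$ the weight

$$\omega_i=\hat p(s)/m_a(s).$$

Fit the same regression by weighted least squares, and let $\hat\delta_\omega$ be the coefficient of $Aw$. Define $\hat u_i$ as before, now using the weighted means, variances and residuals. Let $\hat\varsigma^2_a(s)$ be the sample variance of the $\hat u_i$ in cell $(a,s)$, with divisor $m_a(s)-1$, and set

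$$\hat s^2=\sum_{a,s}\hat p(s)^2\,\hat\varsigma_a^2(s)/m_a(s).$$

Strata with no validation units are omitted. The weighted test rejects when $|\hat\delta_\omega|>z\hat s$.

Let $P^*=\sum_s\hat p(s)P(\cdot\mid S=s)$ be the population reweighted to the validation strata. Define $\delta^*$ and $u^*(a)$ as in Section 2, with $P^*$ in place of $P$. Under $H_0$, $\delta^*=0$ exactly. Put

$$s_*^2=\sum_{a,s}\hat p(s)^2\operatorname{var}\{u^*(a)\mid S=s\}/m_a(s).$$

Let $\mathcal E\in\mathcal F_n$ be the event on which:

* $m_a(s)\ge\max\{2,m(s)/C\}$ in both arms of every represented stratum;
* $\operatorname{var}_{P^*}(w)\ge c$ and $ms_*^2\ge c$.

**Theorem 5.** *Suppose that Assumption 2 holds and that $|Y(a)|\le C$ and $|w|\le C$. There is a constant $C'$, depending only on $c$ and $C$, such that on $\mathcal E$,*

$$\sup_x\Big|\operatorname{pr}\Big\{\frac{\hat\delta_\omega-\delta^*}{\hat s}\le x\,\Big|\,\mathcal F_n\Big\}-\Phi(x)\Big|\le\frac{C'\log m}{\sqrt m}.$$

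*In particular, under $H_0$ and on $\mathcal E$, the conditional rejection probability of the weighted test is within $2C'\log m/\sqrt m$ of $\alpha$.*

The bound does not involve the design, the split, the rule or $K$, and the test requires no knowledge of $\Lambda$.

**Remark 2.** Define the within-stratum variance

$$\tilde\sigma^2=\frac{E\operatorname{var}\{u(1)\mid S\}}{\pi}+\frac{E\operatorname{var}\{u(0)\mid S\}}{1-\pi}.$$

For fixed $K$, Assumptions 1–3 give $ms_*^2=\tilde\sigma^2+o_P(1)$. If $\tilde\sigma^2$ is bounded away from zero, then $\operatorname{pr}(\mathcal E)\to1$ for suitable constants. Since $\tilde\sigma^2\le\sigma^2$, the weighted standard error is asymptotically no larger than the usual one.

### 4.2. Intervals for the population interaction

Theorem 5 gives intervals for $\delta^*$. To cover $\delta$, we must also account for the sampling of strata. Let $\bar u_a(s)$ be the mean of the $\hat u_i$ in cell $(a,s)$, and put

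$$\hat h^2=m^{-1}\sum_s\hat p(s)\{\bar u_1(s)-\bar u_0(s)\}^2.$$

**Theorem 6.** *Suppose that Assumptions 1–3 hold and that $\tilde\sigma^2\ge c$. Suppose also that the split is chronological and that each assignment depends only on current and past strata, past assignments and independent randomization. Then, whether or not $H_0$ holds,*

$$\frac{\hat\delta_\omega-\delta}{(\hat s^2+\hat h^2)^{1/2}}\ \xrightarrow{d}\ N(0,1).$$

## 5. Numerical illustration

Table 1 evaluates the lower bound (1) for $f=1/2$ and $\alpha=5\%$. It applies to both (i) and (ii) of Theorem 2. The entries are chi-squared tail probabilities, not simulation results.

**Table 1.** Lower bounds on the worst-case size of the usual test, in percentage points, rounded down.

| Number of strata $K$ | 2 | 3 | 5 | 7 | 11 | 21 |
|---|---|---|---|---|---|---|
| Lower bound | 5.5 | 7.0 | 14.8 | 29.9 | 67.6 | 99.4 |

For the site-ranking rule with $J=50$ and $\rho^2=1/2$, a normal approximation to the limit in Theorem 4 gives an absolute mean of about 1.6 and a standard deviation of about 0.83. The rejection probability is then roughly one third. The weighted test has limiting size 5% in the same setting.

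## 6. Discussion

Sample splitting does not by itself protect an interaction test in a covariate-adaptive trial. The usual test is valid for all rules in the two matched cases of Theorem 2(iii), and it can be badly wrong otherwise. We recommend the weighted test, which needs only a weighted regression and a within-cell variance estimate.

The results have three limits. We determine $\mathfrak S$ exactly only for simple randomization and strong balance, and give lower bounds for other designs. We assume bounded outcomes and scores, and the weighted test needs two validation units in each cell, which excludes matched pairs. Finally, for a general split our intervals cover $\delta^*$. We prove coverage of $\delta$ only for the chronological split, because otherwise the training assignments may carry information about the validation strata.

## Appendix A. Proof of the main results

The lemmas used here are in Appendix B. We repeatedly use the following identity. If $y=\alpha+\beta w+e$ and $g=w-\mu$ for any constants $\alpha,\beta,\mu$, then the least squares slope under an averaging operator $\langle\cdot\rangle$ satisfies

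$$\hat\beta-\beta=\frac{\langle ge\rangle-\langle g\rangle\langle e\rangle}{\langle g^2\rangle-\langle g\rangle^2}.\tag{2}$$

### A.1. Proof of Theorem 1

We separate within-stratum noise from imbalance, as in Bugni et al. (2018). For a fixed binary score, Zhang and Ma (2023) apply this separation to residuals multiplied by subgroup indicators. Here the score is random, so we work conditionally on $\mathcal F_n$.

Let $\langle\cdot\rangle_a$ be the average over validation arm $a$. Assumption 3 gives $m_a(s)/m_a=p(s)+O_P(n^{-1/2})$. By Lemma 1 and Chebyshev's inequality, every uniformly bounded function $F$ of $W$ that is determined by $\mathcal F_n$ satisfies

$$\langle F\rangle_a=\sum_s\frac{m_a(s)}{m_a}E(F\mid S=s)+O_P(n^{-1/2})=EF+O_P(n^{-1/2}).$$

Take $g=w-Ew$. The variables $g$, $e(a)$ and $ge(a)$ have mean zero, so (2) gives

$$\hat\beta_a-\beta_a=\langle u(a)\rangle_a+O_P(n^{-1}),\qquad\max_i|\hat u_i-u_i(A_i)|=O_P(n^{-1/2}).$$

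It follows that $m$ times the squared denominator of $T_n$ is $\sigma^2+o_P(1)$.

Under $H_0$, $\beta_1=\beta_0$ and $E\{e(1)-e(0)\mid Z\}=0$. Hence $b(s)$ is common to the two arms, and $\sum_sp(s)b(s)=0$. Writing $\tilde u(a)=u(a)-b(S)$, we obtain $T_n=U_n+B_n+o_P(1)$, where

$$U_n=\frac{\sqrt m}{\sigma}\{\langle\tilde u(1)\rangle_1-\langle\tilde u(0)\rangle_0\},\qquad B_n=\frac{\sqrt m}{\sigma}\sum_sb(s)\Big\{\frac{m_1(s)}{m_1}-\frac{m_0(s)}{m_0}\Big\}.$$

For the imbalance term, use

$$\frac{m_1(s)}{m_1}-\frac{m_0(s)}{m_0}=\frac{m}{m_1m_0}\Big\{D^V(s)-\frac{m(s)}m\sum_{s'}D^V(s')\Big\}.$$

Since $\sum_sb(s)m(s)/m=O_P(n^{-1/2})$, this gives $B_n=\langle\gamma_n,\zeta_n\rangle+o_P(1)$.

Given $\mathcal F_n$, the term $U_n$ is a sum of independent centered variables, each bounded by an $\mathcal F_n$-measurable quantity of order $O_P(n^{-1/2})$. Because $\sigma^2=\tilde\sigma^2+Eb(S)^2/\{\pi(1-\pi)\}$, its conditional variance is $1-|\gamma_n|^2+o_P(1)$. The conditional third absolute moments sum to $O_P(n^{-1/2})$. Replacing the summands one at a time by normal variables with the same variances, and expanding $\varphi$ to third order, proves the theorem. ∎

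### A.2. Proof of Theorem 2 and Remark 1

Write $q_y(r,x)=\operatorname{pr}(|rx+\sqrt{1-r^2}N|>y)$. This function is even in $x$ and nondecreasing in $|x|$.

*Upper bound.* Suppose that $\Pi\zeta_n$ converges in distribution, and that the norm $X$ of the limit is either zero or continuously distributed. Fix $0<y<z$. Apply Theorem 1 to a smooth $\varphi$ with values in $[0,1]$ that is zero on $[-y,y]$ and one outside $[-z,z]$. Since $|\langle\gamma_n,\zeta_n\rangle|\le|\gamma_n||\Pi\zeta_n|$,

$$\limsup_n\operatorname{pr}(|T_n|>z)\le E\sup_{0\le r\le1}q_y(r,X).$$

The passage to the limit is justified because the supremum is bounded, and continuous in $x$ except at $x=y$.

Now let $y\uparrow z$. For $x>z$ the supremum equals one. For $x<z$ it tends to $\psi(x)$, because $q_y(r,x)$ is jointly continuous in $r\in[0,1]$ and $y>x$. Dominated convergence gives

$$\mathfrak S\le E\psi(X).\tag{3}$$

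*Lower bound.* Let $\Pi_0$ project onto a nonzero subspace of the range of $\Pi$. Suppose that $|\Pi_0\zeta_n|\to X$ in distribution and that $\Pi_0\zeta_n=\hat\zeta_n+o_P(1)$, where $\hat\zeta_n$ lies in that subspace and is computed from the training data.

Take a dense sequence $r_1,r_2,\dots$ in $[0,1)$, fix $L$, and put $\psi_L(x)=\max_{l\le L}q_z(r_l,x)$. Let $\hat r$ be the first $r_l$ that attains this maximum at $x=|\hat\zeta_n|$. By Lemma 3, there is a rule with

$$\gamma_n=\hat r\,\hat\zeta_n/|\hat\zeta_n|.$$

If $\hat\zeta_n=0$, use any fixed unit vector in the subspace as the direction. Then $\langle\gamma_n,\zeta_n\rangle=\hat r|\hat\zeta_n|+o_P(1)$.

The variance $1-\hat r^2$ is bounded away from zero, so Theorem 1 extends to the indicator of the rejection region. Therefore $\operatorname{pr}(|T_n|>z)\to E\psi_L(X)$. Letting $L\to\infty$, monotone convergence gives

$$\mathfrak S\ge E\psi(X).\tag{4}$$

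*The four cases.* In (iv), Lemma 2 gives

$$\Pi_0\zeta_n=-\sqrt{(1-f)/f}\;\Pi_0\zeta_n'+o_P(1),\qquad\Pi_0\zeta_n\xrightarrow{d}N\{0,(1-f)\Pi_0\},$$

so (4) applies. Taking $\Pi_0=\Pi$ and using (3) as well proves (i).

In (ii), Lemma 2 gives $\zeta_n=\sqrt{f/(1-f)}\,\zeta_n'+o_P(1)$ and $\zeta_n\to N(0,fI)$ in distribution. Thus (3) and (4) again coincide.

Under strong balance and the cell split, $\zeta_n=o_P(1)$, so (3) gives $\mathfrak S\le\psi(0)=\alpha$. The rule with $\gamma_n=0$ attains this value.

Under simple randomization and the random split, condition on $V^{(n)}$. Then $\zeta_n$ is independent of $\gamma_n$ and asymptotically $N(0,I)$, so $T_n$ is asymptotically standard normal by Theorem 1. This proves (iii).

*Remark 1.* In Lemma 3, both $Y$ and $w$ have mean zero in every stratum, so their cell means are $O_P(n^{-1/2})$. Centering within cells changes each slope by $O_P(n^{-1})$ and each $\hat u_i$ by $O_P(n^{-1/2})$, uniformly in $i$. Thus it changes $T_n$ by $o_P(1)$. ∎

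### A.3. Proof of Theorem 3

By Lemma 2, $(\zeta_n,\zeta_n')$ has a centered normal limit $(\zeta,\zeta')$. The cross-covariance is $\sqrt{f(1-f)}\,(\Lambda-I)$ for the random split and $\sqrt{f(1-f)}\,\Lambda$ for the cell split.

If the stated equality fails, there is a unit vector $\nu=\Pi\nu$ for which

$$\ell(\zeta')=E\{\langle\nu,\zeta\rangle\mid\zeta'\}$$

is a linear function of $\zeta'$ with positive variance. The remainder $\langle\nu,\zeta\rangle-\ell(\zeta')$ is normal, possibly degenerate, and independent of $\zeta'$. Hence, for $M$ large enough,

$$\operatorname{pr}\{|\langle\nu,\zeta\rangle|>z\ \big|\ |\ell(\zeta')|>M\}>\alpha.$$

Use Lemma 3 to choose $\gamma_n=\nu$ when $|\ell(\zeta_n')|>M$, and $\gamma_n=0$ otherwise. By Theorem 1 and the continuous mapping theorem,

$$T_n\xrightarrow{d}\langle\nu,\zeta\rangle\,I\{|\ell(\zeta')|>M\}+N\,I\{|\ell(\zeta')|\le M\}.$$

This limit has no atoms, and it exceeds $z$ in absolute value with probability greater than $\alpha$. ∎

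### A.4. Proof of Theorem 4

Let $\varepsilon_j=1$ for selected sites and $\varepsilon_j=-1$ otherwise. The outcome has mean zero at each site, so $u(a)=2\varepsilon_jY$ at site $j$. Consequently $\sigma=4$,

$$\gamma_n(j,r)=\varepsilon_j\rho r/\sqrt{2J}\quad(r=\pm1),\qquad|\gamma_n|^2=\rho^2.$$

Put $k_j=\{\zeta_n(j,1)-\zeta_n(j,-1)\}/\sqrt2$, and define $k_j'$ in the same way from $\zeta_n'$. Then

$$\langle\gamma_n,\zeta_n\rangle=J^{-1/2}\sum_j\varepsilon_j\rho k_j.$$

By Lemma 2, the $k_j'$ are asymptotically independent $N(0,1/2)$ variables and $k_j=\mp k_j'+o_P(1)$, with the signs given in the theorem.

Let $t_j$ be the training difference in means at site $j$, multiplied by $\sqrt{n/(8J)}$. The decomposition of Section A.1, applied within the site, gives

$$t_j=\rho k_j'+\sqrt{1-\rho^2}\,N_{nj}+o_P(1).$$

Here the $N_{nj}$ are standardized differences of averages of the $\epsilon_i$. Given $(S^{(n)},A^{(n)},V^{(n)})$, they are asymptotically independent standard normal variables.

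In the limit, $G_j=t_j/\sqrt{1-\rho^2/2}$ is standard normal and $\rho k_j=\mp\lambda G_j+Q_j$. The $Q_j$ are independent $N(0,\rho^2/2-\lambda^2)$ variables, independent of all the $G_j$. Limiting ties have probability zero, and $\sum_j\varepsilon_jG_j=\sum_j|G_j-\tilde G|$. Theorem 1 now gives the stated limit.

Finally,

$$\sum_j|G_j-\tilde G|\ge\sum_{i\le J/2}|G_{2i}-G_{2i-1}|,$$

and the right side grows linearly in $J$ by the law of large numbers. The rejection probability therefore tends to one. ∎

### A.5. Proof of Theorem 5

Condition on $\mathcal F_n$ and work on $\mathcal E$. Constants $C_1,C_2,\dots$ depend only on $c$ and $C$. By enlarging $C'$, we may assume that $m$ exceeds any such constant.

Let $\langle\cdot\rangle_a$ now denote the $\omega$-weighted average in arm $a$. The weights sum to one in each arm and satisfy $\omega_i\le C/m$. By Lemma 1, $\langle F\rangle_a$ is a weighted sum of independent variables whose expectation is exactly $E_{P^*}F$. This is the step that removes the design.

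Define $g$, $e(a)$ and $v=\operatorname{var}_{P^*}(w)$ under $P^*$, and put $\epsilon_m=\sqrt{\log m/m}$. By Hoeffding's inequality, outside an event of probability at most $C_1/m$, the quantities

$$\langle g\rangle_a,\quad\langle e(a)\rangle_a,\quad\langle ge(a)\rangle_a,\quad\langle g^2\rangle_a-v\qquad(a=0,1)$$

are all at most $C_2\epsilon_m$ in absolute value. Let $L=\langle u^*(1)\rangle_1-\langle u^*(0)\rangle_0$. Then (2) yields

$$|\hat\delta_\omega-\delta^*-L|\le C_3\epsilon_m^2,\qquad\max_i|\hat u_i-u_i^*(A_i)|\le C_3\epsilon_m.\tag{5}$$

The sum $L$ has mean zero and variance $s_*^2\ge c/m$, and its centered summands are bounded by $C_4/m$. The Berry–Esseen theorem for independent summands gives

$$\sup_x|\operatorname{pr}(L/s_*\le x)-\Phi(x)|\le C_5/\sqrt m.\tag{6}$$

Let $\tilde s^2$ be $\hat s^2$ with $u_i^*(A_i)$ in place of $\hat u_i$. Every cell has at least two units, so $E\tilde s^2=s_*^2$.

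A sample variance is the average of half the squared pairwise differences. Changing one unit in cell $(a,s)$ therefore changes that cell's sample variance by at most $C_6/m_a(s)$. It changes $m\tilde s^2$ by at most $C_6m\omega_i^2\le C_7/m$. McDiarmid's inequality then gives $m|\tilde s^2-s_*^2|\le C_8\epsilon_m$, outside a further event of probability at most $C_1/m$.

The same pairwise representation and (5) give

$$|\hat s^2-\tilde s^2|\le C_9\epsilon_m\sum_i\omega_i^2\le2CC_9\epsilon_m/m.$$

Outside the exceptional events, we conclude that

$$\frac{\hat\delta_\omega-\delta^*}{\hat s}=\frac{L/s_*+r_1}{1+r_2},\qquad|r_1|\le C_{10}\frac{\log m}{\sqrt m},\qquad|r_2|\le C_{10}\epsilon_m.$$

Both $\Phi'(x)$ and $x\Phi'(x)$ are bounded, so the claim follows from (6). ∎

### A.6. Proof of Theorem 6

Let $b_a(s)=E\{u(a)\mid S=s\}$, $d(s)=b_1(s)-b_0(s)$ and $H^2=\sum_sp(s)d(s)^2$. Note that $\sum_sp(s)d(s)=0$. Applying (2) to expectation under $P^*$, and using $\hat p-p=O_P(n^{-1/2})$, gives

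$$\sqrt m(\delta^*-\delta)=m^{-1/2}\sum_{i:V_i=1}d(S_i)+o_P(1).\tag{7}$$

Under the chronological split, the validation strata are independent of the training data and the seed. Given these, the summands in (7) are independent, bounded and centered, with variance $H^2$. Their sum is $\mathcal F_n$-measurable.

By Theorem 5 and Remark 2, given $\mathcal F_n$ the characteristic function of $\sqrt m(\hat\delta_\omega-\delta^*)$ is $\exp(-t^2\tilde\sigma^2/2)+o_P(1)$, uniformly for bounded $t$. Both $\tilde\sigma^2$ and $H^2$ are functions of the training data and the seed. Conditioning first on $\mathcal F_n$, and then on the training data and the seed, gives

$$E\exp\Big\{\frac{it\sqrt m(\hat\delta_\omega-\delta)}{(\tilde\sigma^2+H^2)^{1/2}}\Big\}\to e^{-t^2/2}.$$

The proof of Theorem 5 shows that $m\hat s^2=\tilde\sigma^2+o_P(1)$. By (5) and Lemma 1, $\bar u_a(s)=b_a(s)+o_P(1)$, so $m\hat h^2=H^2+o_P(1)$. Slutsky's theorem completes the proof. ∎

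## Appendix B. Additional results

**Lemma 1.** *Under Assumption 2, given $\mathcal F_n$, the vectors $W_i$ with $V_i=1$ are independent with laws $P(\cdot\mid S=S_i)$.*

*Proof.* Given $S^{(n)}$, all the $W_i$ are independent with these laws. By Assumption 2 this remains true given $(S^{(n)},A^{(n)},V^{(n)})$. Conditioning further on the training data involves only the $W_i$ with $V_i=0$, and the seed is independent of the trial. ∎

**Lemma 2.** *Suppose that $\zeta_n^\circ=O_P(1)$. Under the random split,*

$$\zeta_n=\sqrt f\,\zeta_n^\circ+\sqrt{1-f}\,\eta_n,\qquad\zeta_n'=\sqrt{1-f}\,\zeta_n^\circ-\sqrt f\,\eta_n,$$

*where the conditional law of $\eta_n$ given $(S^{(n)},A^{(n)})$ converges in probability to $N(0,I)$. Under the cell split,*

$$\zeta_n=\sqrt f\,\zeta_n^\circ+o(1),\qquad\zeta_n'=\sqrt{1-f}\,\zeta_n^\circ+o(1).$$

*Proof.* For the random split, define

$$\eta_n(s)=\{nf(1-f)\kappa(s)\}^{-1/2}\sum_i(V_i-f)(A_i-\pi)I(S_i=s).$$

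The two identities follow by substitution. Conditionally, the coordinates of $\eta_n$ are independent sums of bounded independent variables. Their variances tend to one because $n^{-1}\sum_i(A_i-\pi)^2I(S_i=s)\to\kappa(s)$ in probability. The Lindeberg theorem applies.

For the cell split, rounding gives $|D^V(s)-fD(s)|\le1$. ∎

**Lemma 3.** *There is a null distribution with the given stratum probabilities and the following property. For every function $\hat\gamma$ of the training data with $\Pi\hat\gamma=\hat\gamma$ and $|\hat\gamma|\le1$, some rule satisfies Assumption 1 and has $\gamma_n=\hat\gamma$.*

*Proof.* Let $Z=(S,\xi,\xi')$, where $\xi$ and $\xi'$ are independent random signs, independent of $S$. Let $Y(1)=Y(0)=\xi$, and take

$$w=\xi\Big\{\hat\gamma(S)/\sqrt{p(S)}+\sqrt{1-|\hat\gamma|^2}\;\xi'\Big\}.$$

This score is uniformly bounded, with $E(w\mid S)=0$ and $\operatorname{var}(w)=1$. Moreover,

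$$\operatorname{cov}(w,Y)=\sum_s\sqrt{p(s)}\,\hat\gamma(s)=0.$$

Therefore $e(a)=\xi$ and $u(a)=w\xi$. It follows that $\sigma^2=1/\{\pi(1-\pi)\}$ and $b(s)=\hat\gamma(s)/\sqrt{p(s)}$, which gives $\gamma_n=\hat\gamma$. ∎
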